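# An equation for the Johnson image and the sharp stable range of the Johnson cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit linear map $\Theta$ on symplectic derivations whose kernel is the stable image of the Johnson homomorphism of the mapping class group. A solution of $\Theta(f)=0$ lies in the Johnson image after adding only two handles, whatever its degree. We deduce that the $\mathrm{Sp}$-decomposition of the $k$-th Johnson cokernel is stable for genus $g\ge k\geq 4$, where the best previous range was $g\ge 3k$. The Enomoto–Satoh component $[1^k]$ shows that the new range is sharp. We also show that the multiplicity of $[\lambda]$, for a nonempty partition $\lambda$ of $k+2-2j$, is stable for $g\ge\max(4,\ell(\lambda)+j+1)$. This determines multiplicities in fixed genus and arbitrarily large degree.

## 1. Introduction

We work over $\mathbb Q$. Let $H_g=H_1(\Sigma_{g,1};\mathbb Q)$, with symplectic basis $a_i,b_i$ satisfying $\langle a_i,b_i\rangle=1$. Let $L(H_g)=\bigoplus_m L_m(H_g)$ be the free Lie algebra, and put $\omega_g=\sum_{i\le g}[a_i,b_i]$. We write $\mathfrak h_g(k)$ for the derivations of degree $k\ge1$ that kill $\omega_g$. Extension by zero gives $\mathfrak h_g\subset\mathfrak h_{g+1}$.

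Let $\mathfrak m_g\subset\mathfrak h_g$ be the Lie subalgebra generated by $\mathfrak h_g(1)\cong\Lambda^3H_g$. By Hain's theorem [Ha], for $g\ge3$ the space $\mathfrak m_g(k)$ is the image of the $k$-th rational Johnson homomorphism. The *Johnson cokernel* is
$$\mathfrak c_g(k)=\mathfrak h_g(k)/\mathfrak m_g(k).$$
It vanishes for $k\le2$. For a partition $\lambda$ with $\ell(\lambda)\le g$ rows, $[\lambda]$ denotes the corresponding irreducible $\mathrm{Sp}(H_g)$-module.

### Previous results

Morita [Mo] found $[k]$ in $\mathfrak c_g(k)$ for odd $k\ge3$. The main theorem of Enomoto and Satoh [ES] says that $[1^k]$ has multiplicity one in $\mathfrak c_g(k)$ if $k\equiv1\pmod4$, $k\ge5$ and $g\ge k+2$. It has since been extended as follows.

* Conant [C1, C2] determined all components with $|\lambda|=k$, and gave a graphical presentation of the whole cokernel, for $g\gg k$. Kuno and Sato [KS] made the presentation explicit for $|\lambda|=k-2$, again for $g\gg k$.
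* Morita, Sakasai and Suzuki [MSS] computed the cokernel through degree 6. In degree 6 the Enomoto–Satoh trace no longer detects all of it.
* Patzt [Pa] proved representation stability. The stable character was studied in [GG, KRW, FNW].
* The strongest general result is due to Naef and Willwacher [NW], building on [FNW]. For $g\ge3k$ they identify $\mathfrak m_g(k)$ with the joint kernel of a sequence of higher traces, defined as differentials in a spectral sequence for a graph complex. In the same range they give a formula for the multiplicity $M^k_\lambda$ of $[\lambda]$ in $\mathfrak c_g(k)$, in terms of top-weight Euler characteristics of moduli spaces of curves [NW, Theorem 2]. Their graph cohomology is concentrated in degree zero already for $g\ge k+2$, but its identification with the Johnson image is proved for $g\ge3k$.

We call $M^k_\lambda$, which does not depend on $g$, the *stable multiplicity*.

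### New results

Write $T(V)$ for the tensor algebra, and $|w|$ for the class of $w$ in the space $|T(V)|=T(V)/[T(V),T(V)]$ of cyclic words. Adjoin a new letter $\zeta$. For $x\in H_g$ define a derivation $\pi_x$ of $L(H_g\oplus\mathbb Q\zeta)$ by
$$\pi_x(y)=[x,y]-\langle x,y\rangle\zeta\quad(y\in H_g),\qquad \pi_x(\zeta)=0 .$$
Define a linear map $\sigma$ on $H_g^{\otimes m}$, and a linear map $\theta$ on $L_m(H_g)\subset H_g^{\otimes m}$, by
$$\sigma(x_1\otimes\cdots\otimes x_m)=\frac1m\,\pi_{x_1}\cdots\pi_{x_{m-1}}(x_m),\qquad \theta(\psi)=\big|\,\zeta\,(\sigma(\psi)-\psi)\,\big| .$$
For $f\in\mathfrak h_g(k)$ put
$$\Theta(f)=\big(x\mapsto\theta(f(x))\big)\in\mathrm{Hom}\big(H_g,\,|T(H_g\oplus\mathbb Q\zeta)|\big),$$
and let $\mathfrak n_g(k)=\ker\Theta$. These formulas do not involve $g$, so $\mathfrak n_g(k)=\mathfrak h_g(k)\cap\mathfrak n_G(k)$ for $G\ge g$.

**Theorem A.** *Let $g\ge3$, $k\ge3$ and $f\in\mathfrak h_g(k)$. The following are equivalent:*

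1. $\Theta(f)=0$;
2. $f\in\mathfrak m_{g+2}(k)$;
3. $f\in\mathfrak m_G(k)$ *for some* $G\ge g$.

*If the $\mathrm{Sp}(H_g)$-invariant component of $f$ is zero, for example if $k$ is odd, then $g+2$ can be replaced by $g+1$.*

No relation between $g$ and $k$ is assumed in Theorem A.

**Theorem B.** *Let $g\ge k\ge4$. Then $\mathfrak m_g(k)=\ker\Theta$, and*
$$\mathfrak c_g(k)\cong\operatorname{Im}\Theta\cong\bigoplus_\lambda M^k_\lambda\,[\lambda].$$
*Every $\lambda$ with $M^k_\lambda\neq0$ has at most $k$ rows, so this decomposition is independent of $g\ge k$. The same holds for the decomposition of $\mathfrak m_g(k)$.*

**Theorem C.** *Let $k\ge3$, and let $\lambda$ be a partition of $k+2-2j$. Suppose that*
$$g\ge4\qquad\text{and}\qquad g\ge\max(\ell(\lambda),1)+j+1 .$$
*Then $\mathfrak m_g(k)$ and $\ker\Theta$ have the same $[\lambda]$-isotypic component, and $[\lambda]$ has multiplicity exactly $M^k_\lambda$ in $\mathfrak c_g(k)$.*

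Inserting the stable values from [ES] and [C2] gives two concrete consequences.

**Corollary D.**

1. *If $k\equiv1\pmod4$ and $k\ge5$, then $[1^k]$ has multiplicity one in $\mathfrak c_g(k)$ for every $g\ge k$, that is, whenever this representation exists. For these $k$ the stable range in Theorem B cannot be improved.*
2. *Fix $g\ge4$. For every $k\ge3$ and every $\lambda\vdash k$ with $\ell(\lambda)\le g-2$, the multiplicity of $[\lambda]$ in $\mathfrak c_g(k)$ is the dimension of the subspace of the Specht module $S^\lambda$ on which the cycle $(1\,2\cdots k)$ acts by $1$ and the reversal $i\mapsto k+1-i$ acts by $(-1)^{k+1}$.*

We do not decide whether $\mathfrak m_g(k)=\ker\Theta$ holds in full when $g<k$, and we do not claim that the bound in Theorem C is optimal.

### Method

The equation $\Theta(f)=0$ expresses compatibility of $f$ with point pushing (§3). For the converse we push one foot of a new handle instead of a point. This shows that $f$ is $\mathrm{Sp}(H_{g+1})$-invariant modulo the Johnson image (§4). A second handle removes the invariant class (§5). Invariant theory then gives Theorems B and C (§6).

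Several ingredients come from earlier work. The derivations $\pi_x$ are modelled on surface braid Lie algebras [Be], whose derivations Felder [Fe] related to graph cohomology. The Bernoulli series in §4 is familiar from elliptic associators [CEE]. Lemma 2.1 is a bounded-genus version of arguments of Satoh [Sa] and Conant [C2]. Section 5 was suggested by the transfer argument for adding and forgetting a marked point in [CGP].

## 2. Preliminaries

### Trees

For $w=x_1\cdots x_r$ put $\mathrm{ad}_w=\mathrm{ad}_{x_1}\cdots\mathrm{ad}_{x_r}$ and $\bar w=(-1)^rx_r\cdots x_1$. For Lie elements $u,v$ put $(u,v)=|uv|$. Then
$$(u,v)=(v,u),\qquad(\mathrm{ad}_wu,v)=(u,\mathrm{ad}_{\bar w}v).$$
If $u,v$ are Lie monomials we call $(u,v)$ a *tree*, and its letters *leaves*. A tree can be rewritten as $(x,\phi)$ for any chosen leaf $x$. It can also be rewritten as $(x,\mathrm{ad}_wy)$ for any two chosen leaves $x,y$, where $w$ is a tensor in the remaining leaves.

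A cyclic word $|x_1\cdots x_N|$ defines the derivation
$$y\longmapsto\sum_{p=1}^N\langle x_p,y\rangle\,x_{p+1}\cdots x_Nx_1\cdots x_{p-1}\qquad(y\in H_g).$$
It is standard [Ko] that this identifies the span of trees with $k+2$ leaves with $\mathfrak h_g(k)$ for $k\geq1$, and with $\mathfrak{sp}(H_g)$ for $k=0$. For $D\in\mathfrak{sp}(H_g)\oplus\mathfrak h_g$ one has
$$[D,(u,v)]=(Du,v)+(u,Dv).\tag{1}$$
In particular $(\omega_g,\omega_g)$ is central. Directly from the definition,
$$(\omega_g,x)(y)=[y,x]+\langle x,y\rangle\omega_g\qquad(x,y\in H_g).\tag{2}$$
We set $\mathfrak g_g=\mathfrak{sp}(H_g)\oplus\mathfrak m_g$, a graded Lie algebra. A hat denotes degree completion.

### Divergence

Let $D$ be any derivation of $L(H_g)$, and let $(x_i)$ be a basis of $H_g$. Write $D(x_i)=\sum_ju_{ij}x_j$ in $T(H_g)$, and put
$$\operatorname{tr}D=\sum_iu_{ii},\qquad\operatorname{div}D=|\operatorname{tr}D| .$$
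Both maps are $\mathrm{GL}(H_g)$-equivariant, and $\operatorname{div}$ is the Enomoto–Satoh trace up to conventions. The identity $DD'x_i=\sum_j D(u'_{ij})x_j+\sum_{j,l} u'_{ij}u_{jl}x_l$ gives
$$\operatorname{div}[D,D']=D\operatorname{div}D'-D'\operatorname{div}D.$$
A derivation of degree one has divergence in $H_g$, and Lie elements of degree at least two vanish in $|T(H_g)|$. By induction:
$$\text{an iterated bracket of at least two degree-one derivations has divergence zero.}\tag{3}$$

### Large weights

The *weight* of a tree labelled by basis vectors is the vector $\mu\in\mathbb Z^g$ with $\mu_i=\#a_i-\#b_i$. Put $\|\mu\|=\sum_i|\mu_i|$.

Let $A$ be the span of the $a_i$ with $i$ in some set $I$. For $p,q\notin I$ and $w\in T(A)$ put
$$E_{pq}(w)=(b_p,\mathrm{ad}_wa_q).$$
This derivation sends $a_p\mapsto-\mathrm{ad}_wa_q$ and $b_q\mapsto\mathrm{ad}_{\bar w}b_p$. It kills $A$ and the other basis vectors with index outside $I$. For $i\in I$, its value on $b_i$ does not contain $b_i$. Hence
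$$[E_{pq}(u),E_{p'q'}(v)]=\delta_{qp'}E_{pq'}(uv)-\delta_{pq'}E_{p'q}(vu),\qquad\operatorname{tr}E_{pp}(w)=\bar w-w.\tag{4}$$

**Lemma 2.1.** *Let $k\ge2$, and let $f\in\mathfrak h_g(k)$ have weight $\mu$. Then $f\in\mathfrak m_g(k)$ in each of the following cases:*

* (i) *$\|\mu\|=k+2$, and $|\mu_p|\le1$ for some $p$;*
* (ii) *$\|\mu\|=k$, at least two coordinates of $\mu$ vanish, and $\operatorname{div}f=0$.*

*Proof.* Using the Weyl group, assume that all $\mu_i\ge0$.

(i) Take $I=\{i:i\ne p\}$. For $x\in A$ and $\phi\in L(A)$, formula (1) gives
$$[E_{pp}(x),(a_p,\phi)]=(a_p,[x,\phi]),\qquad[(b_p,x),(a_p,\phi)]=-(x,\phi).$$
By the first identity and induction, all $(a_p,\phi)$ lie in $\mathfrak g_g$. By the second, so do all $(x,\phi)$. These two families cover the cases $\mu_p=1$ and $\mu_p=0$.

(ii) Take $I=\{i:\mu_i>0\}$, and write $\equiv$ for congruence modulo $\mathfrak g_g$. Let $p\ne q$ be any indices outside $I$. Since $E_{pq}(1)\in\mathfrak g_g$ and $E_{pq}(xw)=[E_{pp}(x),E_{pq}(w)]$, all $E_{pq}(w)$ lie in $\mathfrak g_g$. By (4),
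$$E_{pp}(uv)\equiv E_{qq}(vu).$$
So the class $c(w)$ of $E_{pp}(w)$ is independent of $p\notin I$ and depends only on $|w|$. Apply the symplectic map $a_p\mapsto b_p$, $b_p\mapsto-a_p$ to the congruence $E_{pp}(w)\equiv E_{qq}(w)$. This gives $c(\bar w)=-c(w)$.

The element $f$ is a combination of trees whose leaves are $k$ letters of $A$ and one further pair $a_i,b_i$. If $i\notin I$, such a tree has the form $E_{ii}(w)$. If $i\in I$, it has the form $(b_i,\phi)$ with $\phi\in L(A)$. In that case (1) gives, for some $w$,
$$[(b_p,b_i),(a_p,\phi)]=-(b_i,\phi)+E_{pp}(w),$$
and the left side lies in $\mathfrak g_g$ by the proof of (i).

Thus $f\equiv E_{pp}(w)$ for some $w\in A^{\otimes k}$. By (3) and (4), $0=\operatorname{div}f=|\bar w-w|$. Hence $c(w)=c(\bar w)=-c(w)$, and $f\equiv0$. ∎

**Lemma 2.2.** *Let $g\ge4$, and let $U=[1^3]\subset\mathfrak h_g(1)$ be the kernel of the contraction $\Lambda^3H_g\to H_g$. The Lie algebra $\mathfrak u$ generated by $U$ satisfies $\mathfrak u(k)=\mathfrak m_g(k)$ for $k\ge3$.*

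*Proof.* We have $\mathfrak h_g(2)=[2^2]\oplus[1^2]\oplus[0]$ (see [ES, §3.3]), and the last summand is spanned by the central element $(\omega_g,\omega_g)$. The space $\mathfrak u(2)$ contains
$$[(a_3,[a_1,a_2]),(b_3,[a_1,a_2])]=([a_1,a_2],[a_1,a_2]),$$
which generates $[2^2]$. It also contains $[E_{34}(a_1),E_{43}(a_2)]$, whose image under $\operatorname{tr}$ is $-2[a_1,a_2]$ by (4). So it contains $[1^2]$ as well.

Thus $\mathfrak h_g(2)=\mathfrak u(2)+\mathbb Q(\omega_g,\omega_g)$. The Leibniz rule and centrality give $[\mathfrak h_g(1),\mathfrak u(k)]\subset\mathfrak u(k+1)$ for $k\ge2$. The claim follows by induction on $k$. ∎

## 3. The equation holds on the Johnson image

Let $g\le G$. Call $\zeta_0\in\hat L(H_G)$ a *pushing element for $H_g$* if the derivations $\Pi(x)=-(\zeta_0,x)$ satisfy
$$\Pi(x)(y)=[x,y]-\langle x,y\rangle\zeta_0,\qquad\Pi(x)(\zeta_0)=0\qquad(x,y\in H_g).\tag{5}$$
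We extend $\Pi$ to a Lie algebra homomorphism defined on $L(H_g)$. By (2), $\omega_G$ is a pushing element for $H_G$.

**Lemma 3.1.** *For a pushing element $\zeta_0$ and $\psi\in L_m(H_g)$,*
$$\Pi(\psi)=-(\zeta_0,\psi)-\theta(\psi)\big|_{\zeta=\zeta_0}.\tag{6}$$

*Proof.* By (5), the substitution $\zeta\mapsto\zeta_0$ intertwines $\pi_x$ with $\Pi(x)$. Repeated use of (1) gives
$$[\Pi x_1,[\Pi x_2,\dots,[\Pi x_{m-1},\Pi x_m]\cdots]]=-(\zeta,\pi_{x_1}\cdots\pi_{x_{m-1}}x_m)\big|_{\zeta=\zeta_0}.$$
By the Dynkin–Specht–Wever theorem, right-normed bracketing is multiplication by $m$ on $L_m$. Hence $\Pi(\psi)=-(\zeta,\sigma\psi)|_{\zeta=\zeta_0}$, which is (6). ∎

In degrees one and two we have
$$\theta(x)=0,\qquad\theta([x,y])=-\langle x,y\rangle\,|\zeta^2| .\tag{7}$$

**Proposition 3.2.** *For all $g$ and all $k\ge2$, $\mathfrak m_g(k)\subset\mathfrak n_g(k)$.*

*Proof.* Work in genus $g+1$ with the pushing element $\omega=\omega_{g+1}$. Put
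$$\beta(\psi)=\Pi(\psi)+(\omega,\psi)=-\theta(\psi)|_{\zeta=\omega}.$$
For $\tau\in\mathfrak h_{g+1}(1)$ define
$$\delta(\psi)=[\tau,\Pi\psi]-\Pi(\tau\psi)=[\tau,\beta\psi]-\beta(\tau\psi).$$
The first expression gives $\delta[\phi,\psi]=[\delta\phi,\Pi\psi]+[\Pi\phi,\delta\psi]$. The second, together with (7), shows that $\delta(x)$ is central for $x\in H_{g+1}$. So $\delta$ vanishes in degrees at least two. For $\tau_1,\dots,\tau_k\in\mathfrak h_g(1)$ it follows that
$$\beta(\tau_1\cdots\tau_kx)=[\tau_1,\dots[\tau_{k-1},\beta(\tau_kx)]\cdots]=0,$$
because $\beta(\tau_kx)$ is central. Thus $\theta(fx)|_{\zeta=\omega}=0$ for $f\in\mathfrak m_g(k)$ and $x\in H_g$.

It remains to undo the substitution. Give $\zeta$ degree two. Then $\sigma(fx)-fx$ is a Lie element of degree $k+1\ge3$, so each of its monomials contains a letter of $H_g$. Make the invertible change of variable $\zeta=\omega_g+\eta$. Every cyclic word in $\theta(fx)$ still contains a letter of $H_g$, and the substitution becomes $\eta\mapsto ab-ba$, where $a=a_{g+1}$ and $b=b_{g+1}$.

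This substitution is injective on the span of such cyclic words. Indeed, the coefficient of a cyclic word $w$ is recovered as the coefficient, in the image, of the word obtained from $w$ by replacing every $\eta$ with $ab$. Hence $\theta(fx)=0$. ∎

## 4. Adding one handle

In this section $g\ge3$, $a=a_{g+1}$ and $b=b_{g+1}$.

**Lemma 4.1.** *The element*
$$\zeta_0=\omega_g+\frac{\mathrm{ad}_b}{e^{\mathrm{ad}_b}-1}(a)\in\hat L(H_{g+1})$$
*is a pushing element for $H_g$, and $\Pi(x)\in\hat{\mathfrak g}_{g+1}$ for all $x\in H_g$.*

*Proof.* We may take $x$ to be a basis vector. For any power series $F$ put
$$z=F(\mathrm{ad}_b)a,\qquad D=(z,x)=(a,F(-\mathrm{ad}_b)x).$$
Then $D(y)=\langle x,y\rangle z$ for $y\in H_g$, so $D(\omega_g)=[x,z]$. Also $D(b)=F(-\mathrm{ad}_b)x$.

The Lie elements in $a,b,x$ that are linear in both $a$ and $x$ have the basis $[\mathrm{ad}_b^ia,\mathrm{ad}_b^jx]$. We denote this basis element by $s^it^j$. In this notation $\mathrm{ad}_b$ is multiplication by $s+t$, and $[z,x]=F(s)$. The equation $D(\omega_g)+[Da,b]+[a,Db]=0$ gives
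$$D(a)=\frac{F(-t)-F(s)}{s+t}.\tag{8}$$
Next, $D(\mathrm{ad}_b^ra)=\sum_{i+j=r-1}\mathrm{ad}_b^i[Db,\mathrm{ad}_b^ja]+\mathrm{ad}_b^rD(a)$. Summing over $r$,
$$D(z)=-F(-t)\,\frac{F(s+t)-F(s)}{t}+F(s+t)\,\frac{F(-t)-F(s)}{s+t}.\tag{9}$$

Now take $F(s)=s\varphi(s)$ with $\varphi(s)=1/(e^s-1)$. Then (9) becomes
$$D(z)=s\big(\varphi(-t)\varphi(s+t)-\varphi(s)\varphi(-t)-\varphi(s)\varphi(s+t)\big).$$
The identity $\varphi(u)\varphi(v)=\varphi(u+v)(1+\varphi(u)+\varphi(v))$, with $u=-t$ and $v=s+t$, shows that $D(z)=s\varphi(s)=[z,x]$. Hence $D(\omega_g+z)=0$. The derivation $(\omega_g,x)$ kills both $\omega_g$ and $z$. Together with (2), this proves (5).

The components of $\Pi(x)$ of degrees $0$ and $1$ lie in $\mathfrak g_{g+1}$ by definition. Since $s/(e^s-1)+s/2$ is even, the other components are multiples of
$$D_r=(\mathrm{ad}_b^ra,x)\in\mathfrak h_{g+1}(r),\qquad r\ge2\text{ even}.$$
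The weight of $D_r$ has norm $r$ and has $g-1\ge2$ vanishing coordinates. We compute $\operatorname{div}D_r$ from the formulas above with $F(s)=s^r$.

* The values $D_r(y)$ for $y\in H_g$ contain no letter of $H_g$. They contribute nothing.
* We have $D_r(b)=\sum_j(-1)^j\binom rjb^{r-j}xb^j$. The terms with $j\ge1$ contribute $-|xb^{r-1}|$ in total.
* A monomial $s^it^j$ of $D_r(a)$ contributes $-|(\mathrm{ad}_b^jx)\,b^i|$, which is zero unless $j=0$. By (8), the coefficient of $s^{r-1}$ is $-1$. So $D_r(a)$ contributes $+|xb^{r-1}|$.

Thus $\operatorname{div}D_r=0$, and $D_r\in\mathfrak m_{g+1}$ by Lemma 2.1(ii). ∎

**Proposition 4.2.** *Let $g\ge3$ and $k\ge2$.*

* (i) *If $\psi\in L_{k+1}(H_g)$ and $\theta(\psi)=0$, then $(a,\psi)$ and $(b,\psi)$ lie in $\mathfrak m_{g+1}(k)$.*
* (ii) *If $f\in\mathfrak n_g(k)$, then the class of $f$ in $\mathfrak c_{g+1}(k)$ is $\mathrm{Sp}(H_{g+1})$-invariant. It is zero if the $\mathrm{Sp}(H_g)$-invariant component of $f$ is zero.*

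*Proof.* (i) By Lemmas 3.1 and 4.1, $(\zeta_0,\psi)=-\Pi(\psi)$ lies in $\hat{\mathfrak g}_{g+1}$. Its component of lowest degree is $(a,\psi)$. The symplectic map $a\mapsto b$, $b\mapsto-a$ gives the claim for $(b,\psi)$.

(ii) For $x\in H_g$, formula (1) and part (i) give
$$[f,(a,x)]=(a,fx)\in\mathfrak m_{g+1},\qquad[f,(b,x)]=(b,fx)\in\mathfrak m_{g+1}.$$
The elements $(a,x)$ and $(b,x)$ generate $\mathfrak{sp}(H_{g+1})$. This follows from
$$[(a,x),(b,y)]=(x,y)+\langle x,y\rangle(a,b),\qquad[(a,x),(a,y)]=\langle x,y\rangle(a,a),$$
and the analogous formula for $(b,b)$. So the class of $f$ is invariant. The last assertion holds because the map $\mathfrak n_g(k)\to\mathfrak c_{g+1}(k)$ is $\mathrm{Sp}(H_g)$-equivariant. ∎

## 5. Adding a second handle

Let $G\ge5$. In this section put $H=H_G$, $H'=H_{G-1}$, $a=a_G$, $b=b_G$ and $\mathfrak g=\mathfrak g_G$. Let $\mathcal D$ be the graded Lie algebra of *all* derivations of $L(H)$.

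Define an $\mathrm{Sp}(H)$-equivariant map $e:L_2(H)\to\mathcal D(0)=\mathfrak{gl}(H)$ by
$$e([x,y])(w)=\tfrac12\big(\langle w,y\rangle x-\langle w,x\rangle y\big).$$
Then $e(\phi)(\omega_G)=\phi$, and $2e([a_i,b_i])$ is the projection onto $\mathbb Qa_i\oplus\mathbb Qb_i$. Therefore
$$[\xi,e(\omega_n)]=-\tfrac k2\,\xi\qquad\text{for }\xi\in\mathfrak h_n(k),\ n\le G.\tag{10}$$

**Proposition 5.1.** *Let $k\ge3$. Suppose that $\xi_i\in\mathfrak m_{G-1}(k)$ and $\phi_i\in L_2(H')$ satisfy $\sum_i\xi_i(\phi_i)=0$. Then*
$$\sum_i[\xi_i,e(\phi_i)]\in\mathfrak m_G(k).$$

*Proof.* **Step 1: an auxiliary module.** Let
$$M=H\oplus\mathcal D/\mathfrak g,$$
graded with $H$ in degree $-1$. Define $\mathrm{ev}:M\to L(H)$ to be the identity on $H$ and $D\mapsto D(\omega_G)$ on $\mathcal D/\mathfrak g$. Its kernel is $\mathfrak c_G=\mathfrak h_G/\mathfrak m_G$.

The Lie algebra $\mathfrak{sp}(H)$ acts on $M$. For $\tau\in\mathfrak h_G(1)$ define an operator $\tilde\tau$ of degree one on $M$ by
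$$\tilde\tau(y)=e(\tau y)\quad(y\in H),\qquad\tilde\tau(D)=[\tau,D]\quad(D\in\mathcal D/\mathfrak g).$$
Let $\tilde{\mathfrak g}\subset\mathrm{End}(M)$ be the graded Lie algebra generated by $\mathfrak{sp}(H)$ and these operators. The map $\tau\mapsto\tilde\tau$ is equivariant, so each $\tilde{\mathfrak g}(d)$ is a finite-dimensional $\mathrm{Sp}(H)$-module.

We have $\mathrm{ev}\circ\tilde\tau=\tau\circ\mathrm{ev}$, and a derivation is determined by its values on $H$. Hence $\tilde\tau\mapsto\tau$ and the identity of $\mathfrak{sp}(H)$ extend to a surjective homomorphism $\rho:\tilde{\mathfrak g}\to\mathfrak g$. An element $X\in\tilde{\mathfrak g}$ acts on $\mathcal D/\mathfrak g$ as $\mathrm{ad}\,\rho(X)$.

Let $K=\ker\rho$. An element $X\in K(d)$ is determined by its values $X(y)$ for $y\in H$, and these lie in the degree $d-1$ part of $\mathfrak c_G$. In particular $K(d)=0$ for $d\le2$. For $d\ge3$, the class $X(y)$ is represented by a combination of derivations
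$$[\tau_1,\dots[\tau_{d-1},e(\tau_dy)]\cdots].$$
Each of these is an iterated bracket of $d-1\ge2$ derivations of degree one. So by (3), every representative of $X(y)$ in $\mathfrak h_G(d-1)$ has divergence zero.

**Step 2: lifting the pushing map.** Let $\Pi:L(H')\to\hat{\mathfrak g}$ be the homomorphism of Lemma 4.1, with $g=G-1$. Choose a graded $\mathrm{Sp}(H)$-equivariant linear section $\iota$ of $\rho$. Let
$$\tilde\Pi:L(H')\to\prod_d\tilde{\mathfrak g}(d)$$
be the Lie algebra homomorphism with $\tilde\Pi(x)=\iota\Pi(x)$ for $x\in H'$. Then $\rho\tilde\Pi=\Pi$. Let $U=[1^3]\subset\mathfrak h_{G-1}(1)$. We claim that
$$[\tilde\tau,\tilde\Pi(\psi)]=\tilde\Pi(\tau\psi)\qquad(\tau\in U,\ \psi\in L(H')).\tag{11}$$

Both sides obey the Leibniz rule in $\psi$. So it suffices to show that the $\mathrm{Sp}(H')$-equivariant map
$$\Delta(\tau\otimes x)=[\tilde\tau,\tilde\Pi(x)]-\tilde\Pi(\tau x)$$
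vanishes on
$$U\otimes H'\cong[2,1^2]\oplus[1^4]\oplus[1^2].$$

This module has no trivial summand, so $\tau x\in L_2(H')$ has contraction zero. Hence $\theta(\tau x)=0$ by (7). Since $\tau\zeta_0=0$, formulas (1) and (6) give $\rho\Delta=0$. Thus the degree $d$ component $\Delta_d$ takes values in $K(d)$, and we may assume $d\ge3$.

The degree $r$ component of $\tilde\Pi(x)$ has last weight coordinate $1-r$. So the values of $\Delta_d$ have last weight coordinate $2-d$. Let $v\in U\otimes H'$ be a highest weight vector, of weight $\nu$ equal to $(2,1,1)$, $(1,1,1,1)$ or $(1,1)$. Put $X=\Delta_d(v)$, and let $y$ be a basis vector of $H$.

The class $X(y)\in\mathfrak c_G(d-1)$ has a weight $\mu$ obtained from $(\nu,0,\dots,0,2-d)$ by changing one coordinate by $\pm1$. There are three cases.

* $\|\mu\|=d+3$. Then $X(y)=0$, because trees of degree $d-1$ have only $d+1$ leaves.
* $\|\mu\|=d+1$. The absolute values of the first $G-1\ge4$ coordinates sum to at most $5$, so one of them is at most $1$. Then $X(y)=0$ by Lemma 2.1(i).
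* $\|\mu\|=d-1$. Then $\nu=(1,1)$ and the norm has decreased, so $\mu$ has at most $3\le G-2$ nonzero coordinates. Then $X(y)=0$ by Step 1 and Lemma 2.1(ii).

So $X=0$. Hence $\Delta=0$, which proves (11).

**Step 3: conclusion.** We have $\xi_i(\omega_{G-1})=0$, and $[\xi_i,e(\omega_{G-1})]\in\mathfrak m_G$ by (10). So we may subtract multiples of $\omega_{G-1}$ and assume that each $\phi_i$ lies in $[1^2]\subset L_2(H')$. This irreducible module is spanned by the elements $\tau x$ with $\tau\in U$ and $x\in H'$. By Lemma 2.2, each $\xi_i$ is a Lie polynomial in $U$.

Expanding, we obtain words $u_j=\tau_{j,1}\cdots\tau_{j,k+1}$ in elements of $U$, and vectors $x_j\in H'$, such that
$$\sum_ju_j(x_j)=\sum_i\xi_i(\phi_i)=0\ \text{ in }L(H'),\qquad\sum_j\tilde u_j(x_j)=\sum_i[\xi_i,e(\phi_i)]\ \text{ in }M .$$
Here $\tilde u_j=\tilde\tau_{j,1}\cdots\tilde\tau_{j,k+1}$. By (11) and the first equation,
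$$\sum_j[\tilde\tau_{j,1},\dots[\tilde\tau_{j,k+1},\tilde\Pi(x_j)]\cdots]=0 .$$
The degree zero component of $\tilde\Pi(x_j)$ is $-(a,x_j)\in\mathfrak{sp}(H)$. So the component of degree $k+1$ of this identity reads
$$\sum_j[\tilde\tau_{j,1},\dots[\tilde\tau_{j,k+1},(a,x_j)]\cdots]=0\quad\text{in }\mathrm{End}(M).$$
Apply this operator to $b\in H\subset M$. We have $\tilde\tau(b)=0$ for $\tau\in U$, and $(a,x_j)(b)=x_j$. Therefore $\sum_j\tilde u_j(x_j)=0$ in $M$. This says that $\sum_i[\xi_i,e(\phi_i)]\in\mathfrak g$. ∎

### Proof of Theorem A

The implication 2 ⇒ 3 is trivial, and 3 ⇒ 1 is Proposition 3.2. The statement about one handle follows from Proposition 4.2(ii). It remains to prove 1 ⇒ 2.

Let $f\in\mathfrak n_g(k)$. For $1\le i\le g$ let $f_i$ be the image of $f$ under the symplectic map exchanging the $i$-th and $(g+1)$-st handles. By Proposition 4.2(ii),
$$\xi_i=f-f_i\in\mathfrak m_{g+1}(k).$$
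The derivation $f_i$ does not involve $a_i$ or $b_i$. So it kills $[a_i,b_i]$ and commutes with $e([a_i,b_i])$. Using (10) we get
$$\sum_{i=1}^g\xi_i([a_i,b_i])=f(\omega_g)=0,\qquad\sum_{i=1}^g[\xi_i,e([a_i,b_i])]=[f,e(\omega_g)]=-\tfrac k2f .$$
Proposition 5.1, with $G=g+2\ge5$, gives $f\in\mathfrak m_{g+2}(k)$. ∎

## 6. Multiplicities

We regard $\mathfrak h_g(k)$ as a subspace of $H_g\otimes L_{k+1}(H_g)\subset H_g^{\otimes(k+2)}$ by sending a cyclic word to the sum of its rotations. Put $P_g=\ker\theta\subset L_{k+1}(H_g)$. Then $\mathfrak n_g(k)=\mathfrak h_g(k)\cap(H_g\otimes P_g)$.

### Comparing different genera

Let $\lambda$ be a partition of $N-2j$ with $\ell=\ell(\lambda)\le g$. The highest weight vectors of weight $\lambda$ in $H_g^{\otimes|\lambda|}$ involve only $a_1,\dots,a_\ell$. They form a space $S^\lambda$ that is independent of $g$.

For each set $\alpha$ of $j$ disjoint pairs of tensor positions, let $C_\alpha:H_g^{\otimes N}\to H_g^{\otimes|\lambda|}$ contract these pairs. Put $C=(C_\alpha)_\alpha$ and $W_\lambda=\bigoplus_\alpha S^\lambda$. For a submodule $X\subset H_g^{\otimes N}$ define
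$$R_\lambda(X)=C(X)\cap W_\lambda .$$
If $X\subset X'$ then $R_\lambda(X)\subset R_\lambda(X')$, also when $X'$ is a module in a larger genus.

Call a map $H_g^{\otimes N}\to H_g^{\otimes(N-2r)}$ *universal* if it is a linear combination, with coefficients independent of $g$, of composites of permutations and contractions.

Each of $L_{k+1}(H_g)$, $\mathfrak h_g(k)$, $P_g$ and $\mathfrak n_g(k)$ is the common kernel of finitely many universal maps. For the first two, this follows from the Dynkin–Specht–Wever theorem and the description of $\mathfrak h_g(k)$ as the kernel of the bracket on $H_g\otimes L_{k+1}(H_g)$. For the last two, note that $\theta$ only permutes and contracts the letters of its argument. Its target embeds, by summing over rotations, in a direct sum of tensor powers of $H_g$ indexed by the positions of the letters $\zeta$.

**Lemma 6.1.**

* (i) *$C$ maps the highest weight vectors of weight $\lambda$ in $X$ isomorphically onto $R_\lambda(X)$. In particular $\dim R_\lambda(X)$ is the multiplicity of $[\lambda]$ in $X$.*
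* (ii) *If $g\ge\ell+j$, then $R_\lambda(H_g^{\otimes N})=W_\lambda$.*
* (iii) *For a finite family $\Phi$ of universal maps there is a subspace $Z\subset W_\lambda$, independent of $g$, such that $R_\lambda(X\cap\ker\Phi)=R_\lambda(X)\cap Z$ for all $X$.*

*Proof.* (i) Surjectivity follows from complete reducibility. By Weyl's construction [FH, §17.3], the $[\lambda]$-isotypic component of $H_g^{\otimes N}$ lies in the image of the map that inserts $j$ copies of $\omega_g$. That map is the adjoint of $C$ for the standard positive definite inner products. Hence $C$ is injective on this component.

(ii) Fix $\alpha$ and $w\in S^\lambda$. Put $a_{\ell+i},b_{\ell+i}$ in the $i$-th pair of $\alpha$, and put $w$ in the remaining positions. The resulting tensor is sent to $w$ by $C_\alpha$ and to $0$ by every other $C_{\alpha'}$.

(iii) Let $v$ be a highest weight vector of weight $\lambda$, and let $\Phi_r$ be a universal map to $H_g^{\otimes(N-2r)}$. If $r>j$, then $\Phi_rv=0$. If $r\le j$, then by (i), $\Phi_rv=0$ exactly when all $(j-r)$-fold contractions of $\Phi_rv$ vanish. These contractions are linear functions of $Cv$ with coefficients independent of $g$. Let $Z$ be their common kernel. ∎

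### Proof of Theorem C

By Lemma 6.1(ii) and (iii), the spaces $R_\lambda(\mathfrak h_n(k))$ and $R_\lambda(\mathfrak n_n(k))$ are independent of $n\ge\ell(\lambda)+j$.

Put $n=g-1$ if $\lambda$ is nonempty, and $n=g-2$ if $\lambda$ is empty. The hypotheses give $n\ge\ell(\lambda)+j$. They also give $n\ge3$; in the empty case this uses $j=k/2+1\ge3$.

By Theorem A, the highest weight vectors of weight $\lambda$ in $\mathfrak n_n(k)$ lie in $\mathfrak m_g(k)$. Hence
$$R_\lambda(\mathfrak n_n(k))\subset R_\lambda(\mathfrak m_g(k))\subset R_\lambda(\mathfrak n_g(k)).$$
The outer spaces are equal, so all three are. Thus $\mathfrak m_g(k)$ and $\mathfrak n_g(k)$ have the same $[\lambda]$-isotypic component. Moreover the multiplicities of $[\lambda]$ in $\mathfrak m_g(k)$ and in $\mathfrak h_g(k)$ are constant in the stated range. Their difference is therefore $M^k_\lambda$. ∎

### Proof of Theorem B

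We use two classical facts.

First, for $m\ge3$ the $\mathrm{GL}$-module $L_m$ does not contain $(1^m)$, and it contains $(2,1^{m-2})$ exactly once (Kraśkiewicz–Weyman; see [ES, §6]). By Pieri's rule, neither $(1^{k+2})$ nor $(2,1^k)$ occurs in the kernel $\mathfrak h_g(k)$ of the surjection $H_g\otimes L_{k+1}\to L_{k+2}$. So $L_{k+1}(H_g)$ and $\mathfrak h_g(k)$ are sums of Schur functors of $H_g$ with at most $k$ rows.

Second, there is the restriction rule of Littlewood, King and Koike–Terada [KT, §2]. A Schur function expands into universal symplectic characters as $s_\mu=\sum_{\lambda\subset\mu}N_{\mu\lambda}\,sp_\lambda$, with coefficients independent of $g$. On $\mathrm{Sp}(H_g)$, the universal character $sp_\lambda$ specializes to the character of $[\lambda]$ if $\ell(\lambda)\le g$, and to zero if $\ell(\lambda)=g+1$.

It follows that, for $g\ge k-1$, every $[\lambda]$ occurring in $L_{k+1}(H_g)$ or $\mathfrak h_g(k)$ has $\ell(\lambda)\le k$. Moreover the multiplicity of $[\lambda]$ in each of these modules is independent of $g\ge\max(k-1,\ell(\lambda))$.

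Fix $G\ge3k$. By Lemma 6.1(i) and (iii), for partitions $\lambda$ with $\ell(\lambda)\le k-1$ we get
$$R_\lambda(\mathfrak n_{k-1}(k))=R_\lambda(\mathfrak n_G(k)),\qquad R_\lambda(P_{k-1})=R_\lambda(P_G).\tag{12}$$

We claim that
$$R_\lambda(\mathfrak n_G(k))\subset R_\lambda(\mathfrak m_k(k))\qquad\text{whenever }\ell(\lambda)\le k.\tag{13}$$

*Case 1: $1\le\ell(\lambda)\le k-1$.* This follows from (12) and the one-handle statement of Theorem A, applied in genus $k-1\ge3$.

*Case 2: $\lambda$ is empty.* Then $k$ is even. If $k=4$, then $\mathfrak h_G(4)$ has no trivial summand (see the table in [ES, §3.3]). If $k\ge6$, then $k\ge k/2+3=j+2$, and the proof of Theorem C applies in genus $k$.

*Case 3: $\ell(\lambda)=k$ and $|\lambda|=k+2$.* A vector of weight $\lambda$ involves only $a_1,\dots,a_k$, and $\lambda_k=1$. It lies in $\mathfrak m_k(k)$ by Lemma 2.1(i).

*Case 4: $\lambda=(1^k)$.* Here $j=1$. Let $v\in\mathfrak n_G(k)$ be a highest weight vector of weight $\lambda$. Let $\psi_0=v(b_k)\in P_G$ be the coefficient of $a_k$ in the first tensor position of $v$.

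Every contraction of $v$ is a multiple of $a_1\wedge\dots\wedge a_k$. So every contraction of $\psi_0$ is a multiple of $a_1\wedge\dots\wedge a_{k-1}$, that is, $C\psi_0\in R_{(1^{k-1})}(P_G)$. By (12) there is $\psi\in P_{k-1}$ with $C\psi=C\psi_0$. By Proposition 4.2(i),
$$v'=(a_k,\psi)\in\mathfrak m_k(k).$$

Every monomial in a contraction of $v$ or of $v'$ contains $a_k$ exactly once. When that letter comes from the first tensor position, the coefficients for $v$ and $v'$ agree, because $C\psi=C\psi_0$. Both $v$ and $v'$ are invariant under rotation of the positions, so all coefficients agree. Hence $Cv=Cv'\in R_\lambda(\mathfrak m_k(k))$.

These cases exhaust the possibilities, so (13) holds. For $k\le g\le G$, all the inclusions
$$R_\lambda(\mathfrak m_k(k))\subset R_\lambda(\mathfrak m_g(k))\subset R_\lambda(\mathfrak n_g(k))\subset R_\lambda(\mathfrak n_G(k))$$
are therefore equalities. Since $G$ can be arbitrarily large, $\mathfrak m_g(k)=\mathfrak n_g(k)$ for all $g\ge k$, and the decomposition of this module is independent of $g\ge k$. The decomposition of $\mathfrak h_g(k)$ is also independent of $g\ge k$, and hence so is that of $\mathfrak c_g(k)$. ∎

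## References

[Be] R. Bezrukavnikov, *Koszul DG-algebras arising from configuration spaces*, Geom. Funct. Anal. 4 (1994).

[CEE] D. Calaque, B. Enriquez, P. Etingof, *Universal KZB equations: the elliptic case*, in: Algebra, Arithmetic, and Geometry, Progr. Math. 269 (2009).

[CGP] M. Chan, S. Galatius, S. Payne, *Topology of moduli spaces of tropical curves with marked points*, arXiv:1903.07187.

[C1] J. Conant, *The Johnson cokernel and the Enomoto–Satoh invariant*, Algebr. Geom. Topol. 15 (2015), 801–821.

[C2] J. Conant, *Addendum to "The Johnson cokernel and the Enomoto–Satoh invariant": the ES-trace detects all top-level partitions*, arXiv:1610.05220.

[ES] N. Enomoto, T. Satoh, *New series in the Johnson cokernels of the mapping class groups of surfaces*, Algebr. Geom. Topol. 14 (2014); arXiv:1012.2175.

[Fe] M. Felder, *Graph complexes and higher genus Grothendieck–Teichmüller Lie algebras*, arXiv:2105.02056.

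[FNW] M. Felder, F. Naef, T. Willwacher, *Stable cohomology of graph complexes*, Selecta Math. 29 (2023).

[FH] W. Fulton, J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[GG] S. Garoufalidis, E. Getzler, *Graph complexes and the symplectic character of the Torelli group*, arXiv:1712.03606.

[Ha] R. Hain, *Infinitesimal presentations of the Torelli groups*, J. Amer. Math. Soc. 10 (1997).

[KT] K. Koike, I. Terada, *Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$*, J. Algebra 107 (1987).

[Ko] M. Kontsevich, *Formal (non)commutative symplectic geometry*, in: The Gelfand Mathematical Seminars 1990–1992, Birkhäuser, 1993.

[KS] Y. Kuno, M. Sato, *On the 2-loop part of the Johnson cokernel*, arXiv:2508.19041.

[KRW] A. Kupers, O. Randal-Williams, *On the Torelli Lie algebra*, Forum Math. Pi 11 (2023).

[Mo] S. Morita, *Abelian quotients of subgroups of the mapping class group of surfaces*, Duke Math. J. 70 (1993).

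[MSS] S. Morita, T. Sakasai, M. Suzuki, *Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras*, Adv. Math. 282 (2015).

[NW] F. Naef, T. Willwacher, *The Johnson homomorphism, embedding calculus and graph complexes*, arXiv:2602.09915.

[Pa] P. Patzt, *Representation stability for filtrations of Torelli groups*, arXiv:1608.06507.

[Sa] T. Satoh, *On the lower central series of the IA-automorphism group of a free group*, J. Pure Appl. Algebra 216 (2012).
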